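\documentclass[11pt]{article}
\usepackage[body={16.7cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf A power series proof of the star-triangle relation\\
for the master solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the star-triangle relation for the
master solution of Bazhanov and Sergeev or, equivalently, of Spiridonov's
elliptic beta integral. The balancing condition is read as the definition of
one of the two elliptic nomes. The ratio of the star to the triangle then
becomes a convergent power series in six independent variables. One symmetry
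of the integrand shows that the series contains only powers of the product of
these variables, and the Poisson kernel shows that its sum is one. The argument
treats all values of the parameters at once. It uses no analytic continuation
of the integral, no density argument and no residues.
\end{abstract}

\section{Introduction}

A lattice model with interactions along edges is integrable when its Boltzmann
weights obey the star-triangle relation \cite{Baxter}. Among the solutions of
this relation a central place belongs to the {\em master solution} of Bazhanov
and Sergeev \cite{BS}, from which they obtained the Kashiwara-Miwa and chiral
Potts models as limits. They established the relation by identifying it with
the elliptic beta integral of Spiridonov \cite{Sp01}, so the difficulty lies in
that integral. Here we prove the relation directly from the infinite products
which define the weights.

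Let $\im\tau>0$, $\im\sigma>0$ and put\footnote{Our $p$ and $q$ are the squares
of the nomes $\mathsf p$ and $\mathsf q$ of \cite{BS}. The functions $\Phi$,
$\w$ and $\s$ are the same as there.}
\begin{equation}
p=\ee^{2\pi\ii\tau},\qquad q=\ee^{2\pi\ii\sigma},\qquad
\eta=-\ii\pi(\tau+\sigma),
\end{equation}
so that $pq=\ee^{-2\eta}$. In terms of the elliptic gamma function \cite{Ru},
\begin{equation}\label{gamma}
\Gamma(z)=\prod_{m,n\ge0}\frac{1-z^{-1}p^{m+1}q^{n+1}}{1-z\,p^mq^n},\qquad
\Phi(x)=\Gamma(\ee^{-\eta-\ii x}),
\end{equation}
and the Jacobi function $\vartheta_1$, the edge and site weights are
\begin{equation}\label{weights}
\w_\alpha(x,y)=\frac1{\kappa(\alpha)}\,
\frac{\Phi(x-y+\ii\alpha)\,\Phi(x+y+\ii\alpha)}
     {\Phi(x-y-\ii\alpha)\,\Phi(x+y-\ii\alpha)},\qquad
\s(x)=\frac{\ee^{\eta/4}}{4\pi}\,
\vartheta_1(x\,|\,\tau)\,\vartheta_1(x\,|\,\sigma),
\end{equation}
where $\kappa(\alpha)$ is an arbitrary non-zero normalization factor. The
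statement to be proved is the following. {\em Suppose that the complex spectral
parameters $\alpha_j$ and spins $x_j$ satisfy
\begin{equation}\label{range}
\alpha_1+\alpha_2+\alpha_3=\eta,\qquad |\im x_j|<\re\alpha_j,\qquad j=1,2,3.
\end{equation}
Then
\begin{multline}\label{str}
\int_0^{2\pi}dx_0\;\s(x_0)\,\w_{\eta-\alpha_1}(x_1,x_0)\,
\w_{\eta-\alpha_2}(x_2,x_0)\,\w_{\eta-\alpha_3}(x_3,x_0)\\
=\mathcal R\;\w_{\alpha_1}(x_2,x_3)\,\w_{\alpha_2}(x_1,x_3)\,
\w_{\alpha_3}(x_1,x_2),
\end{multline}
with the spin-independent factor}
\begin{equation}\label{factor}
\mathcal R=\frac{f(\alpha_1)\,f(\alpha_3)}{f(\alpha_1+\alpha_3)},\qquad
f(\alpha)=\Phi(\ii\eta-2\ii\alpha)\,\frac{\kappa(\alpha)}{\kappa(\eta-\alpha)}.
\end{equation}
The range \eqref{range} includes both physical regimes of \cite{BS}. Beyond it,
the right side of \eqref{str} supplies the meromorphic continuation of the left
side.

Several proofs of the elliptic beta integral are known. The original one
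\cite{Sp01} relies on Bailey's ${}_2\psi_2$ sum. The standard elementary proof,
also due to Spiridonov \cite{Sp07}, is presented in \cite[\S2.11]{Ro} and has
recently been adapted to a lens space integral in \cite{lens}. It starts from a
telescoping identity of Wilf-Zeilberger type, by which the ratio of the two
sides is invariant under $q$-shifts and $p$-shifts of the parameters. For
incommensurate real nomes and a suitably deformed contour these shifts have
dense orbits, so the ratio is constant. The constant is found from the residues
at poles that pinch the contour, as in \cite{DS}, and the restrictions are then
lifted by analytic continuation. Rains \cite{Ra} gave one proof by determinants
and another by difference operators, both for multiple integrals. Ito and Noumi
\cite{IN} need only the $q$-shifts. They assume that $p$ is small compared with
$q$, construct a region of holomorphy which contains a full period, continue the
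integral, and again compute residues.

In these difference equation arguments the nomes are fixed and six parameters
are tied by the condition $t_1\cdots t_6=pq$. One parameter can then decrease
only if another grows, and repeated shifts drive poles across the contour. We
avoid this by letting $t_1,\dots,t_6$ be independent and {\em defining}
$p=t_1\cdots t_6/q$. Both sides turn out to be holomorphic at $t=0$, and their
Taylor series converge wherever the relation is asserted. No shift has to be
repeated, since a single one already determines which monomials can occur.

This choice of variables is the new point of the proof. Its closest precursor
known to us is an alternative argument indicated in \cite{Sp07}, where the
integral is expanded in $p$ at fixed $t_1,\dots,t_5$ and the $q$-shift is
iterated in each coefficient. The other ingredients are borrowed, although we
prove them all. The shift in Section~\ref{sec-shift} is the one-variable case
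of the difference operator argument of Rains \cite[Theorem~6.1]{Ra}. The limit
$t_1t_2\to1$ in Section~\ref{sec-const} is the one used in \cite{Sp07,IN}. We
take it on the unit circle, where it amounts to the $\delta$-function limit of
the weights stated in \cite[\S2.2]{BS}.

Section~\ref{sec-str} collects the formulae that we need and puts \eqref{str}
in a symmetric form. Section~\ref{sec-exp} shows that the ratio of its two sides
depends only on the nomes, and Section~\ref{sec-const} that it equals one. The
normalization with $\mathcal R=1$ and the positivity of the weights are checked
in the Appendix.

\section{The star-triangle relation}\label{sec-str}

\subsection{Gamma and theta functions}

Define
\begin{equation}
\theta_p(z)=\prod_{n\ge0}(1-zp^n)(1-z^{-1}p^{n+1}),\qquad
C=\prod_{n\ge1}(1-p^n)(1-q^n).
\end{equation}
The zeros of $\theta_p$ are simple and lie at $z\in p^{\mathbb Z}$. Comparing
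factors in the products, one finds
\begin{gather}
\theta_p(p/z)=\theta_p(z),\qquad \theta_p(pz)=-z^{-1}\theta_p(z),
\label{theta-eq}\\
\Gamma(qz)=\theta_p(z)\,\Gamma(z),\qquad \Gamma(pz)=\theta_q(z)\,\Gamma(z),
\qquad \Gamma(z)\,\Gamma(pq/z)=1.\label{gamma-eq}
\end{gather}
The only pole of $\Gamma$ in $0<|z|\le1$ is $z=1$, where
\begin{equation}\label{pole}
\lim_{z\to1}\,(1-z)\,\Gamma(z)=1/C.
\end{equation}

We shall use one addition formula, the three-term identity of Weierstrass. For
a triple $a=(a_1,a_2,a_3)$ of non-zero numbers with product $A$, put
\begin{equation}
h_a(z)=\frac{\theta_p(a_1z)\,\theta_p(a_2z)\,\theta_p(a_3z)\,\theta_p(A/z)}
{\theta_p(z^2)},\qquad
c(a)=\theta_p(a_1a_2)\,\theta_p(a_1a_3)\,\theta_p(a_2a_3).
\end{equation}
Then
\begin{equation}\label{three}
h_a(z)+h_a(1/z)=c(a).
\end{equation}
Here is the usual proof. By \eqref{theta-eq} we have $h_a(pz)=h_a(z)$, so the
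left side $H(z)$ is invariant under $z\to pz$ and $z\to1/z$. Its poles are at
most simple and lie at points with $z_0^2\in p^{\mathbb Z}$. At such a point
$H(z_0\ee^u)$ is even in $u$, which excludes a simple pole. Hence $H$ is
constant by Liouville's theorem. Setting $z=a_1$ gives \eqref{three} for
$a_1^2\notin p^{\mathbb Z}$, and by continuity for all $a_1$.

\subsection{Symmetric form of the relation}

Write $\mean{F}$ for the mean value of $F(z)$ on the circle $|z|=1$. For
$t=(t_1,\dots,t_6)$ let
\begin{equation}\label{delta}
\Delta(z;t)=\theta_p(z^2)\,\theta_q(z^{-2})
\prod_{j=1}^6\Gamma(t_jz)\,\Gamma(t_j/z),
\end{equation}
\begin{equation}\label{IP}
I(t)=\frac C2\,\mean{\Delta(z;t)},\qquad
P(t)=\prod_{1\le i<j\le6}\Gamma(t_it_j).
\end{equation}
Note that $\Delta(1/z;t)=\Delta(z;t)$, because \eqref{gamma-eq} gives
\begin{equation}\label{measure}
\theta_p(z^2)\,\theta_q(z^{-2})=\frac1{\Gamma(z^2)\,\Gamma(z^{-2})}.
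\end{equation}
In the next two sections we prove the elliptic beta integral,
\begin{equation}\label{beta}
I(t)=P(t)\qquad\text{for}\qquad |t_j|<1,\quad t_1\cdots t_6=pq .
\end{equation}

Let us first check, following \cite{BS}, that \eqref{beta} gives \eqref{str}.
The last equation in \eqref{gamma-eq} says that $\Phi(x)\Phi(-x)=1$. The odd
function $\vartheta_1$ has the product expansion
$\vartheta_1(x\,|\,\tau)=\ii\,\ee^{\ii\pi\tau/4-\ii x}\,\theta_p(\ee^{2\ii x})
\prod_{n\ge1}(1-p^n)$, see \cite[\S21.3]{WW}. Therefore
\begin{equation}\label{mult}
\kappa(\alpha)\,\w_\alpha(x,y)=\prod_{\pm,\pm}
\Gamma(\ee^{\alpha-\eta\pm\ii x\pm\ii y}),\qquad
\s(x)=\frac C{4\pi}\,\theta_p(\ee^{2\ii x})\,\theta_q(\ee^{-2\ii x}).
\end{equation}
Take $z=\ee^{\ii x_0}$ and let $t$ consist of the three pairs
$\ee^{-\alpha_j\pm\ii x_j}$. The conditions in \eqref{beta} follow from
\eqref{range}, and the left side of \eqref{str} is
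$I(t)/\prod_j\kappa(\eta-\alpha_j)$. In $P(t)$ the $j$-th pair contributes
$\Gamma(\ee^{-2\alpha_j})=\Phi(\ii\eta-2\ii\alpha_j)$. The four factors which
join the pairs $i$ and $j$ contribute
$\kappa(\alpha_k)\,\w_{\alpha_k}(x_i,x_j)$, where $k$ is the third index. So
\eqref{str} holds with $\mathcal R=f(\alpha_1)f(\alpha_2)f(\alpha_3)$. This is
\eqref{factor}, since $f(\alpha)f(\eta-\alpha)=1$.

\section{Power series expansion}\label{sec-exp}

\subsection{The nome as a dependent variable}

Fix $q$ with $0<|q|<1$. Let $t$ vary in the open set
\begin{equation}
\Omega=\big\{t\in\mathbb C^6:\ |t_1|,\dots,|t_6|<1,\quad
|t_1\cdots t_6|<|q|\big\},
\end{equation}
and substitute $p=t_1\cdots t_6/q$ everywhere. Each instance of \eqref{beta}
with the given $q$ corresponds to a point of $\Omega$.

The product $[u]=\prod_{m,n\ge0}(1-up^mq^n)$ is holomorphic in $u$ and $p$ for
$|p|<1$, and does not vanish when $|u|<1$. After the substitution the gamma
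functions in \eqref{delta} and \eqref{IP} contain no negative powers of the
$t_j$:
\begin{equation}\label{regular}
\Gamma(t_jz)=\frac{\big[z^{-1}\prod_{k\ne j}t_k\big]}{[t_jz]},\qquad
\Gamma(t_it_j)=\frac{\big[\prod_{k\ne i,j}t_k\big]}{[t_it_j]}.
\end{equation}
Thus $I$ and $P$ are holomorphic on all of $\Omega$, including the points where
some $t_j$ vanish, and $P$ has no zeros there. Every point of $\Omega$ lies in
an open polydisc which is centred at the origin and contained in $\Omega$.
Consequently the Taylor series
\begin{equation}\label{taylor}
Q(t)=\frac{I(t)}{P(t)}=\sum_{n_1,\dots,n_6\ge0}Q_n\,t_1^{n_1}\cdots t_6^{n_6}
\end{equation}
represents the ratio throughout $\Omega$. It is symmetric in $t_1,\dots,t_6$.

\subsection{A symmetry of the integrand}\label{sec-shift}

Let $s^2=q$. We claim that for any two triples $a$ and $b$ with
$|a_j|,|b_j|<1$,
\begin{equation}\label{shift}
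Q(a,sb)=Q(sa,b).
\end{equation}
By continuity we may assume that $A=a_1a_2a_3$ and $B=b_1b_2b_3$ are non-zero.
Both points in \eqref{shift} lie in $\Omega$ and have the same nome $p=sAB$.
Consider the function $F_{a,b}(z)=h_a(z)\,\Delta(z;a,sb)$. By \eqref{gamma-eq},
\begin{equation}\label{F}
F_{a,b}(z)=\theta_q(z^{-2})\,\theta_p(A/z)\prod_{j=1}^3
\Gamma(qa_jz)\,\Gamma(a_j/z)\,\Gamma(sb_jz)\,\Gamma(sb_j/z).
\end{equation}
It is holomorphic on the annulus $1\le|z|\le1/|s|$, where all the gamma
functions have arguments of modulus less than one. The first equation in
\eqref{theta-eq} gives $\theta_q(qz^2)=\theta_q(z^{-2})$ and
$\theta_p(sAz)=\theta_p(B/z)$, so one reads off from \eqref{F} that
\begin{equation}
F_{a,b}\Big(\frac1{sz}\Big)=F_{b,a}(z).
\end{equation}
The substitution $z\to1/(sz)$ maps the annulus to itself and preserves the
constant term of a Laurent series. Hence $\mean{F_{a,b}}=\mean{F_{b,a}}$.

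On the other hand, $F_{a,b}(z)+F_{a,b}(1/z)=c(a)\,\Delta(z;a,sb)$ by
\eqref{three}. Taking the mean of this equation, and applying \eqref{gamma-eq}
to $P$, we obtain
\begin{align}
c(a)\,I(a,sb)&=C\,\mean{F_{a,b}},\\
c(a)\,P(a,sb)&=\prod_{1\le i<j\le3}\Gamma(qa_ia_j)\,\Gamma(qb_ib_j)
\prod_{i,j=1}^3\Gamma(sa_ib_j).
\end{align}
Both right sides are symmetric in $a$ and $b$. Moreover $c(a)$ and $c(b)$ are
non-zero, since $|a_ia_j|$ and $|b_ib_j|$ lie strictly between $|p|$ and $1$
for $i\ne j$. Dividing one equation by the other gives
$Q(a,sb)=Q(b,sa)=Q(sa,b)$, as claimed.

\subsection{The Taylor coefficients}

Substitution of \eqref{taylor} into \eqref{shift} gives
\begin{equation}
Q_n\,\big(s^{n_1+n_2+n_3}-s^{n_4+n_5+n_6}\big)=0 .
\end{equation}
Suppose that $Q_n\ne0$. Since $0<|s|<1$, we get $n_1+n_2+n_3=n_4+n_5+n_6$. By
the symmetry of $Q$ this equality survives any permutation of the exponents.
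Exchanging $n_3$ and $n_4$ shows that $n_3=n_4$, and in the same way all six
exponents are equal. So \eqref{taylor} is a series in the single variable
$t_1\cdots t_6=pq$. In other words, {\em the ratio $Q$ depends only on the
nomes}.

\section{The scalar factor}\label{sec-const}

Now fix $p$ as well, with $0<|p|<1$. We are free to compute $Q$ at any
convenient $t$ with product $pq$. Choose $v$ with $v^4=pq$ and take
\begin{equation}
t_1=\ii r,\qquad t_2=-\ii r,\qquad t_3=t_4=t_5=t_6=v/\sqrt r,
\end{equation}
where $|v|^2<r<1$ and $r\to1$. Put $G=\Gamma(\ii v)^4\,\Gamma(-\ii v)^4$, which
is finite and non-zero because $|pq|<|v|<1$. The six factors of $P$ which
involve only $t_3,\dots,t_6$ tend to $\Gamma(v^2)^6$, and this equals one by
\eqref{gamma-eq}. Since $t_1t_2=r^2$, equation \eqref{pole} gives
\begin{equation}\label{limP}
(1-r^2)\,P(t)\longrightarrow G/C .
\end{equation}

By the symmetry $z\to1/z$, the integral $I$ can be taken over the upper half of
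the circle:
\begin{equation}\label{poisson}
(1-r^2)\,I(t)=C\int_0^\pi\frac{1-r^2}{|z-\ii r|^2}\;g_r(z)\,\frac{dx}{2\pi},
\qquad g_r(z)=|z-\ii r|^2\,\Delta(z;t),\qquad z=\ee^{\ii x}.
\end{equation}
On this arc only the factors $\Gamma(t_1/z)$ and $\Gamma(t_2z)$ of $\Delta$
become singular as $r\to1$. Their poles are cancelled by
$|z-\ii r|^2=(1-t_1/z)(1-t_2z)$, so $g_r$ converges uniformly on the arc to a
continuous function $g_1$. At $r=1$, $z=\ii$ these two cancelled poles
contribute $1/C^2$ by \eqref{pole}. The product
$\Gamma(t_1z)\,\Gamma(t_2/z)=\Gamma(-1)^2$ cancels \eqref{measure}, and the
remaining factors give $G$. Thus $g_1(\ii)=G/C^2$.

The fraction in \eqref{poisson} is the Poisson kernel. It is positive, has mean
one on the circle, and tends to zero uniformly outside any neighbourhood of
$z=\ii$. Therefore
\begin{equation}\label{limI}
(1-r^2)\,I(t)\longrightarrow C\,g_1(\ii)=G/C .
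\end{equation}
As $Q=I/P$ does not depend on $r$, comparison of \eqref{limP} and \eqref{limI}
gives $Q=1$. This proves \eqref{beta}, and with it the star-triangle relation
\eqref{str} with the factor \eqref{factor}.

\section{Conclusion}

We have proved the star-triangle relation for the master solution with
arbitrary complex nomes and in the whole range \eqref{range}. Apart from the
functional equations of the infinite products, the only special function
identity involved is the three-term formula \eqref{three}. The simplification
comes from \eqref{regular}. Once $p$ is expressed through the six parameters,
the domain of the integral over the unit circle is a union of polydiscs about
the origin, and the difference equation is solved by comparing Taylor
coefficients. The parameters never leave this domain, so no pole crosses the
contour and no temporary restriction on the nomes has to be removed. For the
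applications of \eqref{str} to low-temperature limits and discrete spin models,
which we have not considered, we refer to \cite{BS}.

\appendix
\section{Normalization and positivity of the weights}

For completeness we verify the two properties of the weights which accompany
\eqref{str} in \cite{BS}. Put $d_n=\ee^{n\eta}(1-p^n)(1-q^n)$, so that
$d_{-n}=d_n$. The logarithm of \eqref{gamma} and the normalization chosen in
\cite{BS} are
\begin{equation}\label{kappa}
\log\Phi(x)=\sum_{n\ne0}\frac{\ee^{-\ii nx}}{n\,d_n},\qquad
\log\kappa(\alpha)=\sum_{n\ne0}
\frac{\ee^{2n\alpha}}{n\,d_n\,(\ee^{n\eta}+\ee^{-n\eta})}.
\end{equation}
The series converge for $|\im x|<\re\eta$ and $|\re\alpha|<\re\eta$,
respectively. Let $0<\re\alpha<\re\eta$. Replacing $n$ by $-n$ in the series for
$\log\kappa(\alpha)$, we find
\begin{equation}
\log\kappa(\eta-\alpha)-\log\kappa(\alpha)
=\sum_{n\ne0}\frac{\ee^{-2n\alpha}\,(\ee^{2n\eta}+1)}
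{n\,d_n\,(\ee^{n\eta}+\ee^{-n\eta})}
=\log\Phi(\ii\eta-2\ii\alpha).
\end{equation}
With this normalization, therefore, $f=1$ and $\mathcal R=1$.

In the physical regimes the numbers $\ee^{\ii\pi\tau}$ and $\ee^{\ii\pi\sigma}$
are either both real or complex conjugate, the spins are real, and
$0<\alpha<\eta$. Then $C>0$, and $\kappa(\alpha)>0$ because the $d_n$ are real.
Also $\Gamma(\bar z)=\overline{\Gamma(z)}$, so \eqref{mult} and \eqref{measure}
become
\begin{equation}
\w_\alpha(x,y)=\frac{\big|\Gamma(\ee^{\alpha-\eta+\ii(x-y)})\,
\Gamma(\ee^{\alpha-\eta+\ii(x+y)})\big|^2}{\kappa(\alpha)},\qquad
\s(x)=\frac{C}{4\pi\,|\Gamma(\ee^{2\ii x})|^2}.
\end{equation}
In the annulus $|pq|<|z|\le1$ the function $\Gamma$ has no zeros, and no poles
other than $z=1$. Hence $\w_\alpha$ is positive, and so is $\s$, apart from its
zeros at $x\in\pi\mathbb Z$.

\end{document}
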